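\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\un}{\mathbf 1}
\newcommand{\err}{\operatorname{err}}

\title{Exact asymptotics for the heavy range\\ of recurrent biased walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heavy range of a random walk in random environment on a Galton--Watson tree is the number of edges crossed at least $\alpha$ times. Andreoletti and Diel found its growth exponent and asked for the correct normalization. Chen answered in the boundary case, for polynomial $\alpha$. We give a first-order equivalent in every recurrent regime and for every level $\alpha$ at which the heavy range diverges, both after $n$ excursions and after $n$ steps. For arithmetic environments, where a limit need not exist, we obtain the exact order.
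\end{abstract}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $e$ and offspring variable $\nu$. We write $|x|$ for the generation of $x$, $x^*$ for its parent, and $y\le x$ when $y$ is $x$ or an ancestor of $x$. An extra vertex $e^*$ serves as the parent of $e$. The environment consists of $\T$ and a branching random walk $(V(x),x\in\T)$ with $V(e)=0$. Given the environment, $(X_n)$ is the nearest-neighbour walk for which the edge $(x^*,x)$ has conductance $e^{-V(x)}$. We start it at $e^*$; starting at $e$ would change the time and the heavy range by at most one. The annealed law is $\P$, and $\P^*$ is $\P$ conditioned on the survival of $\T$.

Put $\psi(s):=\log\E[\sum_{|x|=1}e^{-sV(x)}]$. We keep the hypotheses of Andreoletti and Diel \cite{AD}.

\begin{assu}\label{ass}$ $
\begin{itemize}
\item $\E[\nu]>1$, $\psi$ is finite on a neighbourhood of $[0,1]$, and $\inf_{[0,1]}\psi\le0$.
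\item With $t_0:=\inf\{s\ge0:\psi(s)=0\}$, we have $\E[(\sum_{|x|=1}e^{-t_0V(x)})^2]<\infty$.
\item If $t_0=1$ and $\psi'(1)=0$, then $\E[\nu^{1+\delta}]<\infty$ for some $\delta>0$.
\item If $t_0=1$ and $\psi'(1)<0$, let $\kappa:=\inf\{s>1:\psi(s)=0\}\in(1,\infty]$. When $\kappa<\infty$, we require $\E[\sum_{|x|=1}e^{-\kappa V(x)}\max(-V(x),0)]<\infty$.
\end{itemize}
\end{assu}

Define a real random variable $\eta$ by $\E[f(\eta)]=\E[\sum_{|x|=1}e^{-t_0V(x)}f(-V(x))]$, and set
\[
\mu:=-\E[\eta]=-\psi'(t_0)\ge0,\qquad \sigma^2:=\psi''(t_0).
\]
The environment is \emph{arithmetic} if $\eta\in h\Z$ almost surely for some $h>0$. The largest such $h$ is its span.

The walk is recurrent under Assumption \ref{ass}, and there are four cases (see \cite{LP,Far} and \cite[Section 1]{AD}).
\begin{itemize}
\item[(A)] $t_0<1$, $\mu>0$. The walk is positive recurrent.
\item[(B1)] $t_0<1$, $\mu=0$. The walk is positive recurrent, and $\sigma^2>0$.
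\item[(B2)] $t_0=1$, $\mu=0$. This is the boundary case. The walk is null recurrent and slow, and $\sigma^2>0$.
\item[(C)] $t_0=1$, $\mu>0$. The walk is null recurrent. It is sub-diffusive if $\kappa\le2$ and diffusive if $\kappa>2$.
\end{itemize}
We write (B) for (B1) or (B2). Consider the martingales
\[
W_k:=\sum_{|x|=k}e^{-t_0V(x)}\qquad\text{and, if }\mu=0,\qquad D_k:=\sum_{|x|=k}V(x)e^{-t_0V(x)}.
\]
If $\mu>0$, then $W_k\to W_\infty$ almost surely. If $\mu=0$, then $W_k\to0$ and $D_k\to D_\infty$ almost surely. The limits $W_\infty$ and $D_\infty$ are positive $\P^*$-almost surely \cite{Big,BK}. The moments needed for these results follow from Assumption \ref{ass} and \eqref{holder} below.

Let $N^n_x:=\#\{k\le n: X_{k-1}=x^*,X_k=x\}$. The \emph{heavy range} of level $\alpha\in\N^*$ is
\[
R^n_\alpha:=\#\{x\in\T:\ N_x^n\ge\alpha\}.
\]
Let $T^n$ be the time of the $n$-th return to $e^*$. The main theorem of \cite{AD} gives the limit of $\log R^{T^n}_{n^\theta}/\log n$ for $\theta\in[0,1)$. It is $t_0(1-\theta)$ in cases (A) and (B), and $\max(\kappa\wedge2-\kappa\theta,1-\theta)$ in case (C). That paper leaves the correct normalization as a question.

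Sharp results were known in the following situations. The ordinary range, $\alpha=1$, was treated by Andreoletti and Chen \cite{AC} in case (B2), and by A\"id\'ekon and de Raph\'elis \cite{AdR,dR} in case (C). In case (B2), under somewhat stronger moment conditions, Chen \cite{Chen} proved that $R^{T^n}_{n^\theta}/n^{1-\theta}\to\Lambda(\theta)D_\infty$ in probability for $\theta\in(0,1)$. Here $\Lambda(\theta)$ is a sum of integrals of Brownian functionals. Andreoletti and Kagan \cite{AK} study more general constrained ranges in that same case. Chen also announces in \cite{Chen} a joint work with de Raph\'elis on convergence in law in case (C). We are not aware that it has appeared; their paper \cite{CdR} concerns the largest edge local time.

We treat all four cases and all levels. Throughout, $\alpha=\alpha_n$ is a sequence of positive integers, which may be bounded. Between random variables, $\sim$ means that the ratio tends to $1$ in $\P^*$-probability.

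\begin{theo}\label{slow}
Suppose that Assumption \ref{ass} holds and that the environment is not arithmetic. In each of the cases (A), (B1), (B2) there are constants $r(a)>0$, $a\in\N^*$, such that for every $\alpha=o(n)$,
\begin{align*}
\text{(A)}\quad& R^{T^n}_\alpha\sim W_\infty\, r(\alpha)\,n^{t_0}, & r(a)&\underset{a\to\infty}\sim\frac1{t_0\mu}\,\frac1{a^{t_0}},\\
\text{(B1)}\quad& R^{T^n}_\alpha\sim D_\infty\, r(\alpha)\,\frac{n^{t_0}}{\log n}, & r(a)&\underset{a\to\infty}\sim\frac2{t_0\sigma^2}\,\frac{\log a}{a^{t_0}},\\
\text{(B2)}\quad& R^{T^n}_\alpha\sim D_\infty\, r(\alpha)\,n, & r(a)&\underset{a\to\infty}\sim\frac2{\sigma^2}\,\frac1a .
\end{align*}
\end{theo}

In particular, Chen's constant does not depend on $\theta$: it equals $2/\sigma^2$. Taking $\alpha=1$ gives the ordinary range of the positive recurrent walks, which in case (B1) is of order $n^{t_0}/\log n$.

In case (C), let $(\eta_k)$ be independent copies of $\eta$ and put
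\[
H:=1+\sum_{k\ge1}e^{\eta_1+\dots+\eta_k},\qquad q(a):=\E\Big[\frac1H\Big(1-\frac1H\Big)^{a-1}\Big].
\]
Suppose $\kappa<\infty$. For non-arithmetic $\eta$, the Kesten--Goldie theorem \cite{Gol} gives $\P(H>u)\sim c_Hu^{1-\kappa}$ with $c_H>0$. In general $\P(H>u)\asymp u^{1-\kappa}$ (see \cite[Lemma 2.2]{AD} and its proof). Integrating, we get
\begin{equation}\label{qtail}
q(a)\asymp a^{-\kappa},\quad\text{and in the non-arithmetic case}\quad q(a)\sim c_q\,a^{-\kappa},\quad c_q:=(\kappa-1)\Gamma(\kappa)c_H .
\end{equation}

\begin{theo}\label{fast}
Suppose that Assumption \ref{ass} holds, that the environment is not arithmetic, and that we are in case (C). For every $\alpha=o(n)$,
\[
R^{T^n}_\alpha\sim \frac{q(\alpha)}2\,T^n+\frac{W_\infty}{\mu}\,\frac n\alpha .
\]
\end{theo}

Let $b_n:=n^{\kappa\wedge2}$ if $\kappa\neq2$, and $b_n:=n^2/\log n$ if $\kappa=2$. Under $\P^*$,
\begin{equation}\label{Tlim}
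(W_\infty,\,T^n/b_n)\Longrightarrow(W_\infty,\mathcal T),\qquad \mathcal T:=c\,W_\infty^{\kappa\wedge2}\,\mathcal S .
\end{equation}
Here $c>0$ is a constant and $\mathcal S$ is a positive stable variable of index $1/(\kappa\wedge2)$, independent of $W_\infty$. The behaviour of $T^n$ is due to Hu \cite{Hu}; see also Kagan \cite{Kag}. We derive the joint form \eqref{Tlim} under our hypotheses in Section \ref{secfast}. Together with Theorem \ref{fast}, it gives the limit laws at once.

\begin{coro}\label{law}
Under the hypotheses of Theorem \ref{fast}, suppose that $\alpha\, q(\alpha)\,b_n/n\to u\in[0,\infty]$. Then, under $\P^*$,
\[
\frac{R^{T^n}_\alpha}{q(\alpha)b_n}\Longrightarrow\frac{\mathcal T}2\quad\text{if }u=\infty,\qquad\qquad
\frac\alpha n\,R^{T^n}_\alpha\Longrightarrow\frac{u\mathcal T}2+\frac{W_\infty}\mu\quad\text{if }u<\infty .
\]
\end{coro}

For $\kappa<2$ we always have $u=\infty$. The transition takes place at $\alpha\asymp n/\log n$ for $\kappa=2$, and at $\alpha\asymp n^{1/(\kappa-1)}$ for $2<\kappa<\infty$. For $\kappa=2$ and $\alpha=n^\theta$, the normalization is $n^{2-2\theta}/\log n$, which is not a pure power.

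The condition $\alpha=o(n)$ describes exactly the levels at which the heavy range diverges. Indeed, by monotonicity in $\alpha$, the results above imply that $R^{T^n}_\alpha$ is tight when $\liminf\alpha/n>0$.

We turn to deterministic times. Let $\mathcal L_n:=\max\{k:T^k\le n\}$. Its order of magnitude is $\ell_n$, where $\ell_n:=n$ in cases (A) and (B1), and $\ell_n:=n/\log n$ in case (B2). In case (C), $\ell_n:=n^{1/(\kappa\wedge2)}$ if $\kappa\ne2$, and $\ell_n:=\sqrt{n\log n}$ if $\kappa=2$. In the positive recurrent cases $Z:=\sum_{x\in\T}e^{-V(x)}$ is finite.

\begin{theo}\label{det}
Suppose that Assumption \ref{ass} holds and that the environment is not arithmetic. For every $\alpha=o(\ell_n)$,
\begin{align*}
\text{(A)}\quad&R^n_\alpha\sim W_\infty\,r(\alpha)\Big(\frac n{2Z}\Big)^{t_0},&
\text{(B1)}\quad&R^n_\alpha\sim \frac{D_\infty\,r(\alpha)}{\log n}\Big(\frac n{2Z}\Big)^{t_0},\\
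\text{(B2)}\quad&R^n_\alpha\sim\frac{\sigma^2r(\alpha)}4\,\frac n{\log n},&
\text{(C)}\quad&R^n_\alpha\sim\frac{q(\alpha)}2\,n+\frac{W_\infty}\mu\,\frac{\mathcal L_n}\alpha .
\end{align*}
\end{theo}

When $\alpha\to\infty$, the boundary case gives $R^n_\alpha\sim n/(2\alpha\log n)$, whatever the law of the environment. For $\kappa<2$ we get $R^n_\alpha\sim c_q\,n/(2\alpha^{\kappa})$ on the whole range $1\ll\alpha\ll n^{1/\kappa}$.

The non-arithmetic hypothesis cannot be removed (Remark \ref{osc}), but the normalizations remain correct without it.

\begin{prop}\label{arith}
Suppose that Assumption \ref{ass} holds and that the environment is arithmetic. Let $r(\cdot)$ be any positive sequence with the asymptotics given in Theorem \ref{slow}. There are constants $0<c<C$ such that, in each statement of Theorems \ref{slow}, \ref{fast} and \ref{det}, the ratio of the two sides lies in $[c,C]$ with $\P^*$-probability tending to $1$.
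\end{prop}

\subsection{Overview of the proofs}

The papers \cite{AD,Chen} first identify the shapes of the potential that produce heavy edges. We work instead with the multitype Galton--Watson tree of edge local times, as in \cite{AdR,dR,CdR}. After a tilt by the $t_0$-th power of the type, the logarithm of the local time along a branch is a Markov chain. Its steps are close in law to $\eta$, and the mean heavy range is given by its Green function.

We estimate this Green function with explicit test functions and identify its local limits by the Choquet--Deny theorem. This last step follows Feller's proof of the renewal theorem and its extension to Markov chains by Korshunov \cite{Kor}; see also \cite{DKW}. The chain is killed at small types in case (B1) and reflected in case (B2), which explains the factor $\log\alpha/\log n$ between the two. A moment bound then turns the estimate of the mean into a law of large numbers. As in \cite{Chen}, this uses a barrier in case (B) and a conditioning on an early generation.

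In case (C) we cut the tree at the edges crossed exactly once, an idea from \cite{AdR}. The first block gives the term $W_\infty n/(\mu\alpha)$. The other blocks are i.i.d.\ and give the term $q(\alpha)T^n/2$.

Section \ref{secprel} is devoted to the Green function, and Section \ref{secmain} contains the proofs of the theorems. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$, on $\alpha$ or on the barrier $L$ introduced below.

\section{Preliminaries on the edge local times}\label{secprel}

From now on Assumption \ref{ass} is in force, $t:=t_0$ and $N_x:=N_x^{T^n}$. We write $\P_n$ for the annealed law of the environment together with $(N_x)$. Let $\F_k$ be generated by the tree, $V$ and $N$ up to generation $k$.

\subsection{Technical estimates}

By \cite[Lemma 3.1]{AdR}, $(N_x)$ is a multitype Galton--Watson tree. Under $\P_i$ the root has type $N_e=i$. Given $\F_k$, the subtrees rooted in generation $k$ are independent, with laws $\P_{N_x}$. The offspring law is negative multinomial and has the following representation. Given the environment and an independent Gamma$(i,1)$ variable $\Gamma_i$, the $N_x$, $|x|=1$, are independent Poisson variables with means $\Gamma_ie^{-V(x)}$. Also, by the law of large numbers for the excursions,
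\begin{equation}\label{lln0}
N_x^{T^n}/n\to e^{-V(x)}\quad\text{almost surely, for each }x\in\T .
\end{equation}

We fix a set of allowed types:
\[
I:=\N^*\ \text{ in case (A)},\qquad I:=\N^*\cap[1,e^L]\ \text{ in case (B)},\qquad I:=\N^*\setminus\{1\}\ \text{ in case (C)}.
\]
Here $L$ is a large parameter, and we put $L=\infty$ in cases (A) and (C). The \emph{block} $\B$ consists of $e$ and of the vertices $x$ such that $N_y\in I$ for all $e<y\le x$. Define
\[
\rho:=\#\{x\in\B:N_x\ge\alpha\},\qquad m(i):=\E_i[\rho].
\]

For $y=\log i$ with $i\in\N^*$, set
\[
Q\phi(y):=i^{-t}\,\E_i\Big[\sum_{|x|=1}N_x^t\,\phi(\log N_x)\Big]=\E\big[U^t\phi(y+\eta+\log U)\big].
\]
In the last expression $\eta$ and $\Gamma_i$ are independent, and given them $ie^\eta U$ is Poisson with mean $\Gamma_ie^\eta$. Terms with $N_x=0$ or $U=0$ count as zero. We have $\E[U|\eta]=1$ and $\E[U^2|\eta]=1+(1+e^{-\eta})/i$. By Jensen's inequality, for $s\in(0,1)$,
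\begin{equation}\label{Umom}
\E[U^s|\eta]<1\le\E[U^{1+s}|\eta]\le\big(1+(1+e^{-\eta})/i\big)^s ,
\end{equation}
and the last two inequalities also hold for $s=1$. So $Q$ is a Markov kernel on $\log\N^*$ if $t=1$, and it loses mass at every state if $t<1$. All its entries are positive.

Let $(Y_k)$ be the corresponding chain, with law $\sP_y$ and lifetime $\zeta$. We write $\Delta:=Y_1-Y_0$, with the convention that functions of $\Delta$ vanish if $\zeta=1$. Let $\tau$ be the first $k\in[1,\zeta)$ such that $e^{Y_k}\notin I$, with $\tau=\infty$ if there is none. Put
\[
Gf(y):=\sE_y\Big[\sum_{k<\tau\wedge\zeta}f(Y_k)\Big],\qquad \Pi(y):=\sP_y(\tau=\infty).
\]
The branching property gives
\begin{equation}\label{mto}
\E_i\Big[\sum_{x\in\B}N_x^tf(\log N_x)\Big]=i^t\,Gf(\log i).
\end{equation}
In particular $m(i)=i^tGf_\alpha(\log i)$, where $f_\alpha(y):=e^{-ty}\un_{\{y\ge\log\alpha\}}$.

\begin{lemm}\label{step}
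There are $\delta,\gamma>0$ such that $\sup_y\sE_y[e^{\delta|\Delta|}]<\infty$ and
\[
\big|\sE_y[\phi(\Delta)]-\E[\phi(\eta)]\big|\le Ce^{-\gamma y}
\]
for every $C^1$ function $\phi$ with $|\phi(u)|+|\phi'(u)|\le e^{\delta|u|/2}$.
\end{lemm}

\begin{proof}
Choose $\delta<t$ such that $\E[e^{\delta|\eta|}]<\infty$, and such that $\delta\le1-t$ if $t<1$. Since $\sE_y[e^{\pm\delta\Delta}]=\E[e^{\pm\delta\eta}U^{t\pm\delta}]$, the first claim follows from \eqref{Umom}.

For the second we may assume that $i=e^y$ is large. Let $\Omega:=\{|U-1|\le i^{-1/8}\}$. By Chebyshev's inequality, $\P(\Omega^c)\le\P(e^\eta<i^{-1/2})+2i^{-1/4}$. Moreover
\[
\E[U^t;\Omega^c]\le\P(\Omega^c)+1-\E[U;\Omega]\le2\P(\Omega^c)+i^{-1/8}.
\]
Both quantities are bounded by a negative power of $i$. By the Cauchy--Schwarz inequality, so are the contributions of $\Omega^c$ to $\E[U^t\phi(\eta+\log U)]$ and to $\E[\phi(\eta)]$. On $\Omega$ the two integrands differ by at most $Ci^{-1/8}e^{\delta|\eta|/2}$.
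\end{proof}

Fix $\epsilon:=\min(\gamma,\delta,t)/4$. We record three consequences of the lemma.

First, let $d:=(Q-1)\mathrm{id}$, so that $d(y)=\sE_y[\Delta]-y(1-Q1(y))$. Then
\begin{equation}\label{drift}
1-Q1(y)=O(e^{-2\epsilon y}),\qquad d(y)=-\mu+O(e^{-2\epsilon y}).
\end{equation}

Second, write $\A\Phi(u):=\E[\Phi(u+\eta)]-\Phi(u)$. If $\Phi$ is $C^1$, vanishes near $-\infty$ and has a bounded derivative, then for $y,z\ge0$,
\begin{equation}\label{test}
(Q-1)[\Phi(\cdot-z)](y)=\A\Phi(y-z)+O\big(e^{-\epsilon(y+z)}\big).
\end{equation}
To see this, apply the lemma to a multiple of $\Phi(y-z+\cdot)$. The error is at most $C(1+y)e^{-\gamma y}$ if $y\ge z$, and at most $Ce^{-\gamma y-\delta(z-y)/2}$ if $y<z$.

Third, $\E[e^{-\epsilon\eta}]>1$, and $\E[e^{\epsilon\eta}]>1$ if $\mu=0$. By uniform integrability there are $B,M$ and $c>0$ such that, for $y\ge M$,
\begin{equation}\label{trunc}
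\sE_y[e^{-\epsilon\Delta}\wedge B]\ge1+c,\qquad\text{and in case (B)}\qquad\sE_y[e^{\epsilon\Delta}\wedge B]\ge1+c .
\end{equation}
In case (B2) the second inequality holds for all $y\ge0$, because $\sE_y[e^{\epsilon\Delta}]\ge\E[e^{\epsilon\eta}]$ by \eqref{Umom}.

\subsection{Green function of the chain}

Our tool is Dynkin's formula
\begin{equation}\label{dynkin}
G[(Q-1)\phi](y)=\sE_y[\phi(Y_\tau);\tau<\infty]-\phi(y).
\end{equation}
In case (B) it holds whenever $Q|\phi|<\infty$, since $I$ is finite. In cases (A) and (C) it holds for bounded $\phi$, because $G1<\infty$ by \eqref{Gexp} below.

We also use the following observation. From any state of the finite set $[0,M]\cap\log\N^*$, with probability bounded below, the chain dies at the next step in cases (A) and (B1), and jumps to $0$ in case (C). Hence, for every $M$,
\begin{equation}\label{finite}
G\un_{[0,M]}\le C_M\ \text{ in cases (A), (B1), (C)},\qquad G\un_{[0,M]}\le C_M\Pi\ \text{ in case (B1)}.
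\end{equation}

The size of the Green function from $y$ near $z$ will be
\[
g(y,z):=\begin{cases}1&\text{in cases (A) and (C)},\\ (1+L-y)(1+z)/L&\text{in case (B1)},\\ 1+L-y&\text{in case (B2)}.\end{cases}
\]
Let $c_*:=1/\mu$ if $\mu>0$, and $c_*:=2/\sigma^2$ if $\mu=0$.

\begin{prop}\label{green}
\begin{enumerate}
\item[(i)] For $y\le L$ and $z\ge0$, $\ G\un_{[z,z+1]}(y)\le Cg(y,z)$.
\item[(ii)] In cases (A) and (C), let $s\in(0,1]$ satisfy $\psi(t+s)<0$, and also $t+s\le1$ in case (A). Then
\begin{equation}\label{Gexp}
G[e^{s\,\cdot}](y)\le Ce^{sy},\qquad G\un_{[z,z+1]}(y)\le C\min(1,e^{s(y-z)}).
\end{equation}
In case (B), $G[e^{\epsilon(\cdot-L)}]\le C$.
\item[(iii)] There is a continuous function $\mathsf k$, decaying exponentially at $\pm\infty$ and with $\int\mathsf k=1/c_*$, such that $G[\mathsf k(\cdot-z)](y)\sim g(y,z)$ when $z$, $y-z$ and $L-y$ all tend to $\infty$.
\end{enumerate}
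\end{prop}

\begin{proof}
Fix a $C^2$ function $\Phi$ with $\Phi=0$ on $(-\infty,-1]$, $\Phi(u)=u$ on $[1,\infty)$, and $\Phi''>0$ on $(-1,1)$.

\smallskip\noindent\textbf{Case 1: $\mu>0$.}
By \eqref{Umom}, $\limsup_{y\to\infty}\sE_y[e^{s\Delta}]\le e^{\psi(t+s)}<1$. Thus $(1-Q)e^{s\cdot}\ge ce^{s\cdot}-C\un_{[0,M]}$ for some $M$. Sum this inequality along the chain up to time $\tau\wedge\zeta\wedge k$, let $k\to\infty$ and use \eqref{finite}. This gives the first bound in \eqref{Gexp}, hence $G\un_{[z,z+1]}(y)\le Ce^{s(y-z)}$. The strong Markov property at the first visit to $[z,z+1]$ gives the bound $C$. This proves (i) and (ii), and shows that $G[e^{-\epsilon\cdot}]\le C$.

Let $\mathsf k:=-\A\Phi'$, whose integral is $\mu$. For $z\ge1$ the function $\Phi'(\cdot-z)$ vanishes at $0$, the only possible value of $Y_\tau$. So \eqref{dynkin} and \eqref{test} yield $G[\mathsf k(\cdot-z)](y)=\Phi'(y-z)+O(e^{-\epsilon z})$. This proves (iii).

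\smallskip\noindent\textbf{Case 2: $\mu=0$.}
Let $\phi:=e^{\epsilon(\cdot-L)}\wedge B$. By \eqref{trunc}, $(Q-1)\phi\ge ce^{\epsilon(\cdot-L)}-C\un_{[0,M]}$ on $[0,L]$, and the last term can be omitted in case (B2). Now \eqref{dynkin} and \eqref{finite} give (ii). It follows that the overshoot is bounded:
\[
\sE_y[e^{\epsilon(Y_\tau-L)};\tau<\infty]\le C\,G[e^{\epsilon(\cdot-L)}](y)\le C .
\]
Applying \eqref{dynkin} to the identity function, we get
\begin{equation}\label{Gd}
Gd(y)=\sE_y[Y_\tau;\tau<\infty]-y=L(1-\Pi(y))-y+O(1).
\end{equation}

By \eqref{trunc}, $(Q-1)e^{-\epsilon\cdot}\ge ce^{-\epsilon\cdot}-C\un_{[0,M]}$. Therefore
\begin{equation}\label{low0}
c\,G[e^{-\epsilon\cdot}]\le e^{-\epsilon L}+C\,G\un_{[0,M]}.
\end{equation}
In case (B2) we have $\Pi=0$, and $d(y)=\E[U\log U]>0$ for every $y$. So \eqref{Gd} gives $G\un_{[0,M]}(y)\le C(1+L-y)$. In case (B1), \eqref{finite}, \eqref{low0} and \eqref{drift} first show that $Gd=O(1)$. Then \eqref{Gd} gives
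\begin{equation}\label{Pi}
\Pi(y)=\big(L-y+O(1)\big)/L,
\end{equation}
and \eqref{finite} gives $G\un_{[0,M]}(y)\le Cg(y,0)$. In both cases we conclude from \eqref{low0} that
\begin{equation}\label{low}
G[e^{-\epsilon\cdot}](y)\le Cg(y,0).
\end{equation}

Let $\mathsf k:=\A\Phi$. By Taylor's formula, $\mathsf k(u)=\E[\eta^2\int_0^1(1-v)\Phi''(u+v\eta)\,dv]$. So $\mathsf k$ is nonnegative, is positive on $(-1,1)$, decays exponentially and has integral $\sigma^2/2$. For $0\le z\le L-1$ we have $\Phi(Y_\tau-z)=Y_\tau-z$. Hence \eqref{dynkin}, \eqref{test} and \eqref{low} give
\[
G[\mathsf k(\cdot-z)](y)=Gd(y)+z\,\Pi(y)+\big(y-z-\Phi(y-z)\big)+O\big(e^{-\epsilon z}g(y,0)\big).
\]
The third term is nonpositive, and it vanishes for $y\ge z+1$. In case (B2) the first two terms add up to $L-y+O(1)$. In case (B1), by \eqref{Pi} and \eqref{low}, they add up to $z(L-y+O(1))/L+O(g(y,0))$. This proves (iii), and also (i) for $z\le L-2$. For larger $z$, (i) follows from (ii).
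\end{proof}

Summing (i) over unit intervals gives
\begin{equation}\label{mup}
m(i)\le C\,(i/\alpha)^t\,g(\log i,\log\alpha).
\end{equation}
The next proposition gives the matching equivalent. In case (C) we set $r(a):=1/(\mu a)$.

\begin{prop}\label{mean}
Let $i/\alpha\to\infty$ and $L-\log i\to\infty$. In case (C), suppose also that $\alpha\to\infty$. If the environment is not arithmetic, then
\[
m(i)\sim r(\alpha)\,i^t\,g(\log i,0),
\]
for a positive sequence $r(\cdot)$ that has, in cases (A) and (B), the asymptotics stated in Theorem \ref{slow}. If the environment is arithmetic, take any such sequence; the ratio of the two sides then eventually lies between two positive constants.
\end{prop}

\begin{proof}
Put $y=\log i$. By passing to subsequences, we may assume that $\alpha\to\infty$ or that $\alpha$ is constant.

\smallskip\noindent\textbf{Step 1: $\alpha\to\infty$.}
Let $z=\log\alpha$, and define measures by $\G_i(f):=G[f(\cdot-z)](y)/g(y,z)$. By Proposition \ref{green}(i), $\G_i([u,u+1])\le C(1+|u|)$, and every vague limit point $\G$ satisfies $\G([u,u+1])\le C$. Exponentially decaying continuous functions therefore pass to the limit.

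Let $\phi\in C_c^1$. The right side of \eqref{dynkin} for $\phi(\cdot-z)$ is eventually zero. By \eqref{test} and the bound $G[e^{-\epsilon\cdot}](y)\le Cg(y,0)$, we obtain $\G(\A\phi)=0$. So the bounded Lipschitz function $F(u):=\G(\phi(\cdot+u))$ satisfies $F(u)=\E[F(u+\eta)]$. By the Choquet--Deny theorem \cite[XI.9]{Fel}, $F$ is invariant under the closed group generated by the support of $\eta$. Thus $\G$ is a multiple of Lebesgue measure, or is $h$-periodic in the arithmetic case.

By Proposition \ref{green}(iii), $\G(\mathsf k(\cdot-u))=1$ for every $u$. Averaging over $u$ shows that the mean density of $\G$ is $c_*$. In the non-arithmetic case it follows that
\begin{equation}\label{big}
Gf_\alpha(y)=\alpha^{-t}g(y,z)\int_{[0,\infty)}e^{-tu}\,\G_i(du)\sim\frac{c_*}t\,\alpha^{-t}g(y,z).
\end{equation}
In the arithmetic case the same holds up to a factor in $[e^{-th},e^{th}]$. Together with \eqref{mup} and monotonicity in $\alpha$, this completes the proof for arithmetic environments. From now on the environment is not arithmetic.

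\smallskip\noindent\textbf{Step 2: $\alpha$ constant, case (B2).}
By \eqref{drift} and \eqref{trunc}, the function $y-e^{-\epsilon y}$ is $Q$-superharmonic outside a finite set. It tends to infinity, so $Q$ is recurrent. Its invariant measure is thus unique up to a constant factor.

Consider a pointwise limit point of the measures $G(y,\cdot)/g(y,0)$. It is $Q$-invariant, and it gives $d$ the integral $1$ by \eqref{Gd}. These passages to the limit are dominated, by Proposition \ref{green}(i), \eqref{drift} and the bound $Q(y',y'')\le C_{y''}e^{-\delta y'}$ from Lemma \ref{step}. The limit point is therefore unique, and $Gf_\alpha(y)/g(y,0)$ converges.

\smallskip\noindent\textbf{Step 3: $\alpha$ constant, cases (A) and (B1).}
For real $u\ge0$, let $w(u):=e^{-tu}\,\E[R_\alpha^{T^{\lfloor e^u\rfloor}}]$. On $\log\N^*$, $w$ is the increasing limit of $Gf_\alpha$ as $L\to\infty$. So $w$ is bounded by \eqref{mup}, and $w=f_\alpha+Qw$ there. Moreover $e^{tu}w(u)$ is nondecreasing. We claim that
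\begin{equation}\label{sv}
w(z+u)-w(z)\to0\quad\text{as }z\to\infty,\text{ locally uniformly in }u.
\end{equation}
By Helly's theorem, any sequence $z\to\infty$ has a subsequence along which $w(z+\cdot)$ converges to a bounded function $\bar w$ at its continuity points, with $e^{tu}\bar w(u)$ nondecreasing. By Lemma \ref{step}, $\bar w(u)=\E[\bar w(u+\eta)]$ outside a countable set. The Choquet--Deny theorem, applied after mollification, shows that $\bar w$ is constant almost everywhere. Monotonicity then gives \eqref{sv}.

We have $\Pi=G(1-Q1)$ and $\Pi(y)\sim g(y,0)$. Fix a large $z$, and let $\varsigma:=\inf\{k:Y_k\le z\}$ and $E:=\{\varsigma<\tau\wedge\zeta\}$. Both $f_\alpha$ and $1-Q1$ are $O(e^{-2\epsilon\cdot})$. So Proposition \ref{green}(i) and the strong Markov property give
\[
Gf_\alpha(y)=\sE_y[Gf_\alpha(Y_\varsigma);E]+O(e^{-\epsilon z}\Pi(y)),\qquad
\Pi(y)=\sE_y[\Pi(Y_\varsigma);E]+O(e^{-\epsilon z}\Pi(y)).
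\]
On the finitely many states in $[0,z]$ we have $Gf_\alpha\to w$ and $\Pi\to1$. Hence $\sP_y(E)\asymp\Pi(y)$ and
\begin{equation}\label{under}
Gf_\alpha(y)/\Pi(y)=\sE_y[w(Y_\varsigma)\,|\,E]+O(e^{-\epsilon z})+o(1).
\end{equation}
Now apply Dynkin's formula, stopped at $\varsigma\wedge\tau$, to $e^{-\epsilon(\cdot-z)}\wedge B$. By \eqref{trunc}, for $L$ large,
\[
\sE_y[e^{\epsilon(z-Y_\varsigma)};E]\le C\,\sE_y\Big[\sum_{k<\varsigma\wedge\tau\wedge\zeta}e^{-\epsilon(Y_k-z)}\Big]\le C\big(\sP_y(E)+e^{-\epsilon(L-z)}\big)\le C\,\sP_y(E).
\]
So $z-Y_\varsigma$ is tight given $E$, uniformly in $z$. By \eqref{sv} and \eqref{under}, all limit points of $Gf_\alpha(y)/\Pi(y)$ lie within a distance of $w(z)$ that tends to $0$ as $z\to\infty$. There is therefore only one.

\smallskip\noindent\textbf{Conclusion.}
In cases (A) and (B), define $r(a)$ as the limit of $Gf_a(y)/g(y,0)$ found in Steps 2 and 3. Applying \eqref{big} along a diagonal sequence gives the asymptotics of $r(a)$. Since $r$ is nonincreasing, it is positive everywhere. With this $r$, \eqref{big} is the assertion of the proposition for $\alpha\to\infty$.
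\end{proof}

\begin{rema}\label{osc}
{\rm Suppose that $\mu>0$ and that $\eta$ is arithmetic with span $h$. Let $\alpha\to\infty$ and $\log(i/\alpha)\to\vartheta$ modulo $h$, with $0<\vartheta<h$. Apply \eqref{dynkin} to $\Phi'(\cdot-z)\chi(\cdot-y)$, where $\chi$ is smooth and $h$-periodic. This gives $\int\mathsf k(u)\chi(u-\vartheta)\,\G(du)=\chi(0)$. Since $\sum_j\mathsf k(u+jh)=\mu/h$, we obtain $\G=(h/\mu)\sum_j\delta_{\vartheta+jh}$. The constant $1/(t\mu)$ in \eqref{big} thus becomes $he^{-t\vartheta}/(\mu(1-e^{-th}))$. As $V$ takes its values in $h\Z$, the proof of Proposition \ref{lln} below carries this constant over to $\rho$. It depends on $\vartheta$, so Theorems \ref{slow} and \ref{fast} fail for such environments.}
\end{rema}

\section{Asymptotics of the heavy range of recurrent walks}\label{secmain}

\subsection{The first block and the proof of Theorem \ref{slow}}

In case (C) we need two more variables:
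\[
\beta:=\sum_{x\in\B}N_x,\qquad \xi:=\#\{x:\ x^*\in\B,\ N_x=1\}.
\]
By \eqref{Gexp}, $\tau<\infty$ almost surely in that case. So \eqref{mto} and \eqref{Gexp} give
\begin{equation}\label{bx}
\E_i[\xi]=i\,\sP_{\log i}(\tau<\infty)=i,\qquad \E_i[\beta]\le Ci(1+\log i).
\end{equation}

We will use the von Bahr--Esseen inequality \cite{vBE}: for $1\le p\le2$, a sum of martingale differences $Z_k$ satisfies $\E|\sum_kZ_k|^p\le2\sum_k\E|Z_k|^p$.

\begin{lemm}\label{mom}
Let $1<p\le2$.
\begin{enumerate}
\item[(i)] If $0<s\le1$ and $\E[(\sum_{|x|=1}e^{-sV(x)})^p]<\infty$, then $\E_j[(\sum_{|x|=1}N_x^s)^p]\le Cj^{sp}$.
\item[(ii)] With $v(j):=\E_j[(\sum_{|x|=1}m(N_x)\un_I(N_x))^p]$, we have
\[
\E_i|\rho-m(i)|^p\le C\,\E_i\Big[\sum_{x\in\B}v(N_x)\Big].
\]
In case (C) the same bound holds for $\E_i|\xi-i|^p$, with $v(j):=\E_j[(\sum_{|x|=1}N_x)^p]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Independent nonnegative variables satisfy $\E(\sum Z_x)^p\le(\sum\E Z_x)^p+\sum\E Z_x^p$. If $N$ is Poisson with mean $\lambda$, then $\E N^s\le\lambda^s$ and $\E N^{sp}\le2(\lambda^{sp}+\lambda^s)$. Apply these bounds conditionally on $\Gamma_j$ and the environment. With $S:=\Gamma_j^s\sum_{|x|=1}e^{-sV(x)}$, the expectation in (i) is at most $C\,\E[S^p+S]\le Cj^{sp}$.

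(ii) Reveal the children of the vertices of $\B$ one vertex at a time, generation by generation. The conditional expectation of $\rho$ is a martingale that converges to $\rho$. Its increment at $x$ is the centred version of $\sum_{y^*=x}m(N_y)\un_I(N_y)$. For $\xi$, the increment is the centred version of $\sum_{y^*=x}N_y$, by \eqref{bx}. The von Bahr--Esseen inequality and Fatou's lemma conclude.
\end{proof}

The hypothesis of (i) holds for $s=t$ and $p\le2$. It also holds for $s=5t/6$ and $p=3/2$, since H\"older's inequality gives
\begin{equation}\label{holder}
\E\Big[\Big(\sum_{|x|=1}e^{-5tV(x)/6}\Big)^{3/2}\Big]\le\E\Big[W_1^{5/4}\nu^{1/4}\Big]\le\E\big[W_1^{5/3}\big]^{3/4}\,\E[\nu]^{1/4}<\infty .
\end{equation}

Set $s_n:=r(\alpha)n^t$, except in case (B1), where $s_n:=r(\alpha)n^t/\log n$. If $\alpha=o(n)$, then $s_n\to\infty$.

\begin{prop}\label{lln}
Let $\alpha=o(n)$, and in case (C) let $\alpha\to\infty$. If the environment is not arithmetic, then in $\P$-probability
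\[
\rho/s_n\to W_\infty\ \text{ in cases (A) and (C)},\qquad R_\alpha^{T^n}/s_n\to D_\infty\ \text{ in case (B)}.
\]
If it is arithmetic, these ratios lie between two constant positive multiples of the stated limits, with $\P^*$-probability tending to $1$. In case (C) we always have $\xi/n\to W_\infty$ in probability.
\end{prop}

The last assertion also appears in \cite[Section 2]{CdR}, under stronger hypotheses.

\begin{proof}
Fix $k$, and let $\rho^{(k)}:=\sum_{x\in\B,\,|x|=k}m(N_x)$. Let $\rho'$ be the part of $\rho$ that comes from generations at least $k$. Then $(\rho-\rho')/s_n\to0$, and
\begin{equation}\label{cond}
\E\big[|\rho'-\rho^{(k)}|^p\,\big|\,\F_k\big]\le2\sum_{x\in\B,\,|x|=k}\E_j|\rho-m(j)|^p\Big|_{j=N_x}.
\end{equation}

\noindent\textbf{Case 1: $\mu>0$.}
Take $p\in(1,2]$ with $\psi(pt)<0$, and with $pt\le1$ in case (A). By \eqref{mup} and Lemma \ref{mom}(i), $v(j)\le C(j/\alpha)^{pt}$. Then Lemma \ref{mom}(ii), \eqref{mto} and \eqref{Gexp} give $\E_i|\rho-m(i)|^p\le C(i/\alpha)^{pt}$. In case (C) they give in the same way
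\begin{equation}\label{xip}
\E_i|\xi-i|^p\le Ci^p .
\end{equation}
The right side of \eqref{cond} is thus at most $Cs_n^p\sum_{|x|=k}(N_x/n)^{pt}$. By \eqref{lln0}, this sum converges to $\sum_{|x|=k}e^{-ptV(x)}$, whose mean $e^{k\psi(pt)}$ tends to $0$ as $k\to\infty$. On the other hand, \eqref{lln0} and Proposition \ref{mean} give $\rho^{(k)}/s_n\to W_k$. Letting $n\to\infty$ and then $k\to\infty$ proves the claim for $\rho$. The same argument applies to $\xi$, using \eqref{bx} and \eqref{xip}.

\smallskip\noindent\textbf{Case 2: $\mu=0$.}
Fix $K>1$ and take $e^L=Kn$. The process $\sum_{|x|=k}N_x^t$ is a supermartingale. So the event $\Omega_K:=\{\max_xN_x\le Kn\}$ has probability at least $1-K^{-t}$. On this event $\rho=R_\alpha^{T^n}$.

Take $p=3/2$ and $s=5t/6$. By \eqref{mup}, for $j\le e^L$,
\[
m(j)\le C_Ks_n\,(je^{-L})^t\,(1+L-\log j)\le C_Ks_n\,(je^{-L})^s .
\]
Hence $v(j)\le C_Ks_n^p(je^{-L})^{5t/4}$, by \eqref{holder} and Lemma \ref{mom}(i). Since $\epsilon\le t/4$, Lemma \ref{mom}(ii), \eqref{mto} and Proposition \ref{green}(ii) give
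\[
\E_i|\rho-m(i)|^p\le C_Ks_n^p\,(ie^{-L})^t\,G[e^{t(\cdot-L)/4}](\log i)\le C_Ks_n^p\,(i/n)^t .
\]
The right side of \eqref{cond}, divided by $s_n^p$, is therefore asymptotically at most $C_KW_k$. This tends to $0$ as $k\to\infty$.

Since $W_k\to0$, we have $\min_{|x|=k}V(x)\to\infty$. Also $L-\log N_x\to\log K+V(x)$ by \eqref{lln0}. So Proposition \ref{mean} shows that on $\Omega_K$, up to a relative error that vanishes when $n\to\infty$ and then $k\to\infty$, the ratio $\rho^{(k)}/s_n$ equals
\[
\sum_{|x|=k}e^{-tV(x)}\big(1+\log K+V(x)\big)=D_k+(1+\log K)W_k .
\]
This converges to $D_\infty$. It remains to let $K\to\infty$.

\smallskip
For arithmetic environments, use the two-sided bound of Proposition \ref{mean} in the estimate of $\rho^{(k)}$.
\end{proof}

In case (A) we have $\rho=R_\alpha^{T^n}$. Theorem \ref{slow} and its arithmetic counterpart are therefore proved.

\subsection{The fast cases: proof of Theorem \ref{fast}}\label{secfast}

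In this subsection we are in case (C), and we index $Q$ by the types $j\in\N^*$. Size-biasing shows that from $j$ the chain jumps to $1+\mathrm{Poisson}(\Gamma_{j+1}e^\eta)$. For $u\ge1$, if $J$ has the law of $1+\mathrm{Poisson}((u-1)\Gamma_2)$, then $\Gamma_{J+1}$ has the law of $u\Gamma_2$, as one checks on Laplace transforms. Since $1+e^\eta H$ has the law of $H$ when $\eta$ is independent of $H$, the probability measure
\[
\pi(j):=\E\big[jH^{-2}(1-1/H)^{j-1}\big],\qquad j\ge1,
\]
is invariant. This is the invariant law found in \cite{AdR}. Note that $\sum_{j\ge a}\pi(j)/j=q(a)$. The cycle formula for $\pi$ and \eqref{mto} give
\begin{equation}\label{cycle}
\E_1\Big[\sum_{x\in\B}f(N_x)\Big]=\frac1{\pi(1)}\sum_{j\ge1}\frac{\pi(j)}jf(j),\qquad\text{so}\qquad\E_1[\beta]=\frac1{\pi(1)},\quad\bar\rho:=\E_1[\rho]=\frac{q(\alpha)}{\pi(1)} .
\end{equation}
If $\kappa>2$, then $\psi(2)<0$, because $\psi(2)<\infty$ by Assumption \ref{ass}. Hence $\E[H]<\infty$ and $\sum_jj\pi(j)<\infty$.

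Let $\bar N:=\sum_{|x|=1}N_x$. Under $\P_j$ it is Poisson with mean $\Gamma_jW_1$, so for $a>0$,
\begin{equation}\label{Nbar}
\E_j[\bar N^a\,|\,W_1]\le C_a\,j^a(1+W_1)^a .
\end{equation}
In particular the variables $(\bar N/j)^2$ under $\P_j$ are uniformly integrable.

Fix $p\in(1,\kappa)$ if $\kappa\le2$, and $p=2$ if $\kappa>2$. Put $\err(k):=(k\,\E_1[\rho^p])^{1/p}$.

\begin{lemm}\label{fluct}
If $\alpha=o(n)$ and $k\asymp b_n$, then $\err(k)=o(k\bar\rho+n/\alpha)$.
\end{lemm}

\begin{proof}
Suppose first that $\kappa\le2$. Choose $s\in(\kappa/p,\kappa)$, and let $\chi(u):=\min(u,u^s)$. By \eqref{Gexp}, $m(j)\le C\chi(j/\alpha)$. The function $\chi$ is superadditive, so \eqref{Nbar} gives
\[
v(j)\le C\,\E_j[\chi(\bar N/\alpha)^p]\le C\,\E\big[\chi(j(1+W_1)/\alpha)^p\big].
\]
By \eqref{qtail}, and since $p<\kappa<sp$, for every $b>0$ we have
\[
\sum_j\frac{\pi(j)}j\chi(jb)^p\le C\int_0^\infty\chi(ub)^pu^{-\kappa-1}\,du=Cb^\kappa .
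\]
Lemma \ref{mom}(ii) and \eqref{cycle} now give $\E_1[\rho^p]\le C\alpha^{-\kappa}\,\E[(1+W_1)^\kappa]\le C\bar\rho$. Thus $\err(k)\le C(k\bar\rho)^{1/p}$, which suffices because $n/\alpha\to\infty$.

Suppose now that $\kappa>2$, so that $k\asymp n^2$. By \eqref{Gexp}, $\alpha m(j)\le Cj$, and $\alpha m(j)\to0$ for fixed $j$ as $\alpha\to\infty$. Hence $\alpha^2v(j)\le Cj^2$ and $\alpha^2v(j)\to0$. Since $\sum_jj\pi(j)<\infty$, Lemma \ref{mom}(ii), \eqref{cycle} and dominated convergence show that $\alpha^2\E_1[\rho^2]$ is bounded and tends to $0$ as $\alpha\to\infty$. So $\err(k)=o(n/\alpha)$ if $\alpha\to\infty$, and $\err(k)=O(\sqrt k)=o(k\bar\rho)$ if $\alpha$ is bounded.
\end{proof}

We now cut the tree at the vertices of type $1$, as in \cite{AdR,dR}. Let $n\ge2$, and let $(\rho_0,\beta_0,\xi_0)$ be the variables $(\rho,\beta,\xi)$ of the root block. Each vertex of type $1$ is the root of a block of its own. These vertices form a critical Galton--Watson forest with $\xi_0$ trees, whose offspring law is that of $\xi$ under $\P_1$.

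List them as $x_1,\dots,x_\Sigma$ in the order in which the walk first hits them. This is a depth-first order, since the subtree of a vertex of type $1$ is entered only once. The order of the children of $x_i$ in the forest is determined by the trajectory inside the block of $x_i$. Given that trajectory, the excursions above these children are independent annealed excursions. Consequently, if we append infinitely many independent trees to the forest, the triples $(\rho_i,\beta_i,\xi_i)_{i\ge1}$ are i.i.d., have the law of $(\rho,\beta,\xi)$ under $\P_1$, and are independent of the root block. We have
\begin{equation}\label{decomp}
R^{T^n}_\alpha=\rho_0+\sum_{i=1}^\Sigma\rho_i,\qquad T^n=2\beta_0+2\sum_{i=1}^\Sigma\beta_i .
\end{equation}
Let $\Sigma_1$ be the size of one tree of the forest. For $s>0$, define $\lambda(s)$ by $e^{-\lambda(s)}=\E[e^{-s\Sigma_1}]$.

\begin{lemm}\label{size}
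Under $\P^*$, $\Sigma/b_n$ is tight in $(0,\infty)$. If the environment is not arithmetic, then $(W_\infty,\Sigma/b_n)\Rightarrow(W_\infty,cW_\infty^{\kappa\wedge2}\mathcal S)$ for some $c>0$. Moreover, for small $s$,
\begin{equation}\label{lxi}
\E_1\big[\min(1,\lambda(s)\xi)^2\big]\le Cs .
\end{equation}
\end{lemm}

\begin{proof}
For $\lambda>0$, let $\varphi(0):=0$, $\varphi(1):=1-e^{-\lambda}$, and $\varphi(j):=1-\E_j[e^{-\lambda\xi}]$ for $j\ge2$. Then $\varphi(j)\le\lambda j$. By \eqref{xip}, $\varphi(j)\sim\lambda j$ as $\lambda j\to0$. Put
\[
\Theta_\lambda(j):=\E_j\Big[\prod_{|x|=1}(1-\varphi(N_x))-1+\sum_{|x|=1}\varphi(N_x)\Big]\ge0 .
\]
The branching property gives $1-\E_j[e^{-\lambda\xi}]=\E_j[\sum_{|x|=1}\varphi(N_x)]-\Theta_\lambda(j)$ for all $j\ge1$. Multiply by $\pi(j)/j$ and sum over $j$. By the invariance of $\pi$,
\begin{equation}\label{flux}
\Psi(\lambda):=\sum_{j\ge1}\frac{\pi(j)}j\,\Theta_\lambda(j)=\pi(1)\big(\E_1[e^{-\lambda\xi}]-e^{-\lambda}\big).
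\end{equation}

Let $c_0:=\frac12\E[\sum_{|x|=|x'|=1,\,x\ne x'}e^{-V(x)-V(x')}]\in(0,\infty)$. Bonferroni's inequalities and the uniform integrability of $(\bar N/j)^2$ give
\[
\Theta_\lambda(j)\le C\min(\lambda^2j^2,\lambda j),\qquad\Theta_\lambda(j)\sim c_0\lambda^2j(j+1)\quad\text{as }\lambda j\to0 .
\]
If $\lambda\to0$ and $\lambda j\to u>0$, then $\Theta_\lambda(j)$ has a positive limit $\Theta(u)$. This follows from \eqref{lln0} and the last assertion of Proposition \ref{lln}. Combining these facts with \eqref{qtail}, we get in the non-arithmetic case, as $\lambda\to0$,
\[
\Psi(\lambda)\sim\begin{cases}
\lambda^\kappa\,c_q\kappa\int_0^\infty\Theta(u)u^{-\kappa-1}\,du&\text{if }\kappa<2,\\
2c_0c_q\,\lambda^2\log(1/\lambda)&\text{if }\kappa=2,\\
c_0\lambda^2\sum_j(j+1)\pi(j)&\text{if }\kappa>2 .
\end{cases}
\]
For $\kappa=2$ we used $\sum_{j\le a}j\pi(j)\sim2c_q\log a$, and the fact that for fixed $u>0$ the terms $j\ge u/\lambda$ contribute $O(\lambda^2)$. In the arithmetic case, the two-sided bound in \eqref{qtail} gives the same orders of magnitude.

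For $\lambda=\lambda(s)$ we have $e^{-\lambda}=e^{-s}\,\E_1[e^{-\lambda\xi}]$. So \eqref{flux} reads $\Psi(\lambda)=\pi(1)e^{-\lambda}(e^s-1)\sim\pi(1)s$ as $s\to0$. Hence $n\lambda(a/b_n)\to c'a^{1/(\kappa\wedge2)}$ for $a>0$, with $c'>0$. In the arithmetic case this holds up to constant factors. Given the root block, the Laplace transform of $\Sigma/b_n$ at $a$ is $e^{-\xi_0\lambda(a/b_n)}$, and $\xi_0/n\to W_\infty$. The first two assertions follow.

Finally, $\Psi(\lambda)\ge c\lambda^2$ for small $\lambda$. So \eqref{flux} gives $\E_1[e^{-\lambda\xi}-1+\lambda\xi]\le C\Psi(\lambda)\le Cs$ for $\lambda=\lambda(s)$. This implies \eqref{lxi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast} and of \eqref{Tlim}]
By \eqref{bx}, $\beta_0=O(n\log n)=o(b_n)$ in probability. The strong law of large numbers, \eqref{cycle}, \eqref{decomp} and Lemma \ref{size} give $T^n\sim2\Sigma/\pi(1)$. This proves \eqref{Tlim}, and shows that $\Sigma\bar\rho\sim q(\alpha)T^n/2$.

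By the inequalities of Doob and von Bahr--Esseen, $\max_{l\le k}|\sum_{i\le l}(\rho_i-\bar\rho)|$ has $L^p$ norm at most $C\err(k)$. Take $k=\lfloor Kb_n\rfloor$ with $K$ large. Lemmas \ref{fluct} and \ref{size} yield, in $\P^*$-probability,
\[
\sum_{i=1}^\Sigma\rho_i=\Sigma\bar\rho+o(\Sigma\bar\rho+n/\alpha).
\]
If $\alpha\to\infty$, then $\rho_0\sim W_\infty n/(\mu\alpha)$ by Proposition \ref{lln}. If $\alpha$ is bounded, both $\rho_0\le\beta_0$ and $n/\alpha$ are negligible compared with $\Sigma\bar\rho$. The theorem follows from \eqref{decomp}.

In the arithmetic case only the estimate of $\rho_0$ changes, by a bounded factor.
\end{proof}

\subsection{Proof of Theorem \ref{det}}

\noindent\textbf{Cases (A) and (B).}
In cases (A) and (B1) the quenched mean of $T^1$ is $2Z$, so $\mathcal L_n/n\to1/(2Z)$. In case (B2), Hu and Shi \cite[Section 2]{HS} proved that $\mathcal L_n\log n/n\to\sigma^2/(4D_\infty)$ in $\P^*$-probability. They state this for the number of visits to $e$, and each such visit is followed by a step to $e^*$ with a fixed quenched probability.

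Apply Theorem \ref{slow} at the times $T^{\lfloor u\ell_n\rfloor}$, for $u$ in a fine finite grid. The heavy range is nondecreasing in time, and the limit is continuous in $u$. The result follows.

\smallskip\noindent\textbf{Case (C).}
Here the last excursion has a length comparable to $n$, so monotonicity is not enough. Since $b_{\ell_n}\asymp n$ and $T^\ell/b_\ell$ is tight in $(0,\infty)$, the ratio $\mathcal L_n/\ell_n$ is tight in $(0,\infty)$. Fix a small $u>0$. Outside an event whose probability is small with $u$, we have $T^{\ell'}\le n<T^\ell$ for one of the pairs
\[
\ell'=\lfloor(j-1)u\ell_n\rfloor,\qquad \ell=\lfloor ju\ell_n\rfloor,\qquad 2\le j\le u^{-2}.
\]
We work on this event for a fixed $j$, and use the decomposition into blocks at time $T^\ell$.

The root block at time $T^{\ell'}$ is contained in the root block at time $T^\ell$. So the number of vertices $x$ of the latter with $N^n_x\ge\alpha$ lies between the values of $\rho_0$ at times $T^{\ell'}$ and $T^\ell$. If $\alpha\to\infty$, Proposition \ref{lln} shows that it equals $W_\infty(\mathcal L_n+O(u\ell_n))/(\mu\alpha)$ with probability tending to $1$. If $\alpha$ is bounded, it is $o(n)$. It remains to prove that the number $R'$ of vertices outside the root block with $N_x^n\ge\alpha$ satisfies
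\begin{equation}\label{goal}
R'=q(\alpha)n/2+o\big(q(\alpha)n+\ell_n/\alpha\big)\quad\text{in probability.}
\end{equation}

For $k\ge1$, let $O_k:=\{i\le k:x_i\le x_k\}$. When the walk first hits $x_k$, it has left for good every block of index $i\le k$ with $i\notin O_k$. We have $i\in O_k$ exactly when $x_i$ has at least $k-i$ strict descendants in the forest. Given block $i$, the number of these descendants is distributed as $\Sigma^{(\xi_i)}$, where $\Sigma^{(l)}$ denotes the total size of $l$ independent trees. With $\lambda=\lambda(1/k)$,
\[
\sum_{i\le k}\P(\Sigma^{(l)}\ge k-i)\le1+\E[\Sigma^{(l)}\wedge k]\le1+2k(1-e^{-\lambda l})\le1+2k\min(1,\lambda l).
\]
The exponent conjugate to $p$ is at least $2$. So H\"older's inequality and \eqref{lxi} give
\begin{equation}\label{open}
\E\Big[\sum_{i\in O_k}\rho_i\Big]\le\bar\rho+2k\,\E_1[\rho\min(1,\lambda\xi)]\le C\err(k).
\end{equation}
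The same computation and dominated convergence give $\E[\sum_{i\in O_k}\beta_i]=o(k)$.

Let $k_n$ be the number of vertices $x_i$ hit by time $n$. Fix $u'\in(0,1)$ and put $k_\pm:=\lfloor(1\pm u')\pi(1)n/2\rfloor$. We have
\[
n\le2\beta_0+2\sum_{i\le k_n}\beta_i,\qquad\text{and}\qquad n\ge2\sum_{i\le k_+,\ i\notin O_{k_+}}\beta_i\quad\text{if }k_n\ge k_+ .
\]
Since $\beta_0=o(n)$ in probability, the law of large numbers gives $k_-\le k_n\le k_+$, outside an event of vanishing probability. In that case
\[
\sum_{i\le k_-}\rho_i-\sum_{i\in O_{k_-}}\rho_i\le R'\le\sum_{i\le k_+}\rho_i .
\]
By \eqref{open} and the von Bahr--Esseen inequality, these two bounds equal $k_-\bar\rho$ and $k_+\bar\rho$ up to an error $O(\err(k_+))$ in probability. Lemma \ref{fluct}, with $\ell$ in place of $n$, shows that this error is $o(q(\alpha)n+\ell_n/\alpha)$. Since $k_\pm\bar\rho\sim(1\pm u')q(\alpha)n/2$, letting $u'\to0$ proves \eqref{goal}. Letting $u\to0$ completes the proof of Theorem \ref{det}.

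\smallskip
For arithmetic environments, \eqref{goal} is unchanged, and the other estimates of this subsection hold up to bounded factors. This completes the proof of Proposition \ref{arith}. \qed

\begin{thebibliography}{99}

\bibitem{AdR} E. A\"id\'ekon and L. de Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{AC} P. Andreoletti and X. Chen. Range and critical generations of a random walk on Galton--Watson trees. arXiv:1510.01121.

\bibitem{AD} P. Andreoletti and R. Diel. The heavy range of randomly biased walks on trees. arXiv:1811.02226.

\bibitem{AK} P. Andreoletti and A. Kagan. Generalized range of slow random walks on trees. arXiv:2111.05029.

\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).

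\bibitem{Big} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977).

\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36 (2004).

\bibitem{Chen} X. Chen. Heavy range of the randomly biased walk on Galton--Watson trees in the slow movement regime. arXiv:2009.13866.

\bibitem{CdR} X. Chen and L. de Raph\'elis. Maximal local time of randomly biased random walks on a Galton--Watson tree. arXiv:2009.13816.

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel. Renewal theory for transient Markov chains with asymptotically zero drift. arXiv:1907.07940.

\bibitem{Far} G. Faraud. A central limit theorem for random walk in a random environment on marked Galton--Watson trees. \emph{Electron. J. Probab.} 16 (2011).

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

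\bibitem{Gol} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{Hu} Y. Hu. Local times of subdiffusive biased walks on trees. \emph{J. Theoret. Probab.} 30 (2017).

\bibitem{HS} Y. Hu and Z. Shi. The slow regime of randomly biased walks on trees. \emph{Ann. Probab.} 44 (2016).

\bibitem{Kag} A. Kagan. Scaling limit for local times and return times of a randomly biased walk on a Galton--Watson tree. arXiv:2310.07278.

\bibitem{Kor} D. Korshunov. The key renewal theorem for a transient Markov chain. arXiv:0711.2169.

\bibitem{LP} R. Lyons and R. Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992).

\bibitem{dR} L. de Raph\'elis. Scaling limit of the subdiffusive random walk on a Galton--Watson tree in random environment. \emph{Ann. Probab.} 50 (2022).

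\end{thebibliography}

\end{document}
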